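\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bS}{\mathbf S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Character sums for $GL(n)$ in thin boxes]{Entropy of resolvents, character sums for $GL(n)$ in thin boxes and frequency of primitive elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
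Fix $\ep>0$ and let $n$ be large in terms of $\ep$. We prove that every non-trivial irreducible character of $GL(n,\F_p)$ cancels, with a power saving, over the regular semisimple matrices whose entries lie in arbitrary subsets of $\F_p$ of size $p^{\ep}$. The main step is a lower bound for the entropy of a corner of the resolvent. As an application, we show that such matrices are elliptic, or of maximal order in $GL(n,\F_p)$, with the expected frequency.
\end{abstract}

\maketitle

\section{Introduction}

For a non-principal Dirichlet character $\chi$ modulo a prime $p$, the P\'olya--Vinogradov inequality
\[
\sum_{a<m\le a+y}\chi(m)\ll\sqrt p\,\log p
\]
detects cancellation in every interval longer than $p^{1/2+\ep}$. Burgess \cite{Bu} lowered the exponent to $1/4$, and the Lindel\"of hypothesis predicts cancellation in initial intervals of length $p^\ep$.

Ganguly and Rajan \cite{GR} asked what becomes of these statements when $\F_p^*$ is replaced by $GL(n,\F_p)$. For a non-trivial irreducible representation $\rho$ of $GL(2,\F_p)$, they showed that the character $\chi_\rho$ sums to $O(\dim\rho\cdot p^2\log^4p)$ over the matrices whose entries lie in given intervals of length $O(p)$. They left larger $n$ open. They also asked how small the entries may be taken, and in particular whether cancellation persists in the Lindel\"of range $p^\ep$.

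We show that it does, once $n$ is large in terms of $\ep$. Moreover, the entries need not lie in intervals.

\subsection{A $GL(n)$ bound in thin boxes}
Throughout, $0<\ep\le1/2$ and the integer $n$ are fixed, with
\begin{equation}\label{par}
T=\lceil1000\,\ep^{-2}\rceil,\qquad Q=T^{12},\qquad n\ge T^{19}.
\end{equation}
Implied constants depend only on $n$ and $\ep$. We write $f_A=\det(t-A)$, and we call $A\in GL(n,\F_p)$ \emph{regular semisimple} if $f_A$ is squarefree.

\begin{definition}
An \emph{$\ep$-box} is a set $\bS=\prod_{1\le i,j\le n}S_{ij}\subset M(n,\F_p)$, where the $S_{ij}$ are arbitrary subsets of $\F_p$ with $|S_{ij}|\ge p^\ep$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
For every $\ep$-box $\bS$ and every non-trivial irreducible complex representation $\rho$ of $GL(n,\F_p)$,
\[
\sum_{\substack{A\in\bS\\ A\ \text{regular semisimple}}}\chi_\rho(A)\ll|\bS|\,p^{-\ep/3}.
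\]
\end{theorem}

\noindent\textbf{Remarks}

\noindent 1. All but $O(|\bS|p^{-\ep})$ members of $\bS$ are regular semisimple, and $\chi_\rho=O(1)$ on these. So the trivial bound is $O(|\bS|)$, with no factor $\dim\rho$. We omit the other matrices because a single scalar matrix can contribute about $p^{n(n-1)/2}$, which may far exceed $|\bS|$.

\noindent 2. In terms of $n$, the sides of the box may be as small as $p^{Cn^{-1/38}}$, with $C$ absolute. We have not tried to optimize \eqref{par}.

\subsection{Balanced functions}
Theorem \ref{main} comes from a statement about general functions of $f_A$. Let $\cM_n\subset\F_p[t]$ be the set of monic polynomials of degree $n$, and let $\cP_j$ be the space of polynomials of degree less than $j$.

\begin{definition}
A \emph{progression of codimension $k$} is a set $g+h\cP_{n-k}$, where $g\in\cM_n$ and $h$ is monic of degree at most $k$. It is \emph{reduced} if $\gcd(g,h)=1$. A function $F:\cM_n\to\C$ is \emph{balanced} if $|F|\le1$ and its mean over every reduced progression of codimension at most $Q$ has absolute value at most $p^{-1/4}$.
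\end{definition}

Thus a progression prescribes the class modulo $h$ and the first $k-\deg h$ coefficients after the leading one.

\begin{theorem}\label{bal}
For every $\ep$-box $\bS$ and every balanced function $F$,
\[
\sum_{A\in\bS}F(f_A)\ll|\bS|\,p^{-\ep/3}.
\]
\end{theorem}

\subsection{Corners of the resolvent}
Let $G_k(A)$ be the upper left $k\times k$ block of $(t-A)^{-1}$. It is a matrix of rational functions, which in general depends on at most $2kn$ parameters. The key fact is that restricting $A$ to a box loses a number of parameters that is independent of $n$.

\begin{theorem}\label{res}
Let $1\le k\le n/(16T)$, and let $\mathcal R$ be a set of $k\times k$ matrices over $\F_p(t)$ with
\[
\log_p|\mathcal R|\le 2kn-21\,T(k+2T^2)^2.
\]
Then every $\ep$-box $\bS$ contains $O(|\bS|p^{-\ep/2})$ matrices $A$ with $G_k(A)\in\mathcal R$.
\end{theorem}

\subsection{Applications}

\subsubsection{Coefficients of the characteristic polynomial}
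If the entries of $A$ are small integers, then so are the first few coefficients of $f_A$. Hence $f_A$ need not be equidistributed in $\cM_n$. It becomes so when a bounded number of coefficients is discarded.

\begin{corollary}\label{coef}
Let $A$ be uniformly distributed in an $\ep$-box. Then the joint law of the coefficients of $t^Q,\dots,t^{n-Q-1}$ in $f_A$ is within total variation distance $O(p^{-\ep/3})$ of the uniform law on $\F_p^{\,n-2Q}$.
\end{corollary}

\subsubsection{Elliptic elements}
A matrix is \emph{elliptic} if $f_A$ is irreducible. For $n=2$, elliptic matrices with integer entries up to $p^{1/2+\ep}$ are counted in \cite{GR}. Fouvry, Shparlinski and Xi \cite{FSX} have recently reached $p^{1/8+\ep}$, the exponent obtained in \cite{FS} for sums of $\chi(\det A)$. They raise the problem for $n\ge3$ \cite[\S5]{FSX}, where the discriminant no longer detects irreducibility.

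\begin{theorem}\label{ell}
Let $n=\sum_jjm_j$. In any $\ep$-box, the proportion of matrices $A$ such that $f_A$ has exactly $m_j$ irreducible factors of degree $j$, for every $j$, is
\[
\prod_j\frac1{j^{m_j}m_j!}+O(p^{-\ep/3}).
\]
In particular, the proportion of elliptic matrices is $1/n+O(p^{-\ep/3})$.
\end{theorem}

\subsection{Application to primitive elements}
Following \cite{GR}, we call $A$ \emph{primitive} if it has order $p^n-1$, the largest order of an element of $GL(n,\F_p)$. Let $\phi$ be Euler's function.

\begin{theorem}\label{prim}
In any $\ep$-box, the proportion of primitive matrices is
\[
\frac{\phi(p^n-1)}{n(p^n-1)}+O(p^{-\ep/4}).
\]
\end{theorem}

The main term is $\gg1/\log\log p$. So for large $p$, every integer matrix can be made primitive modulo $p$ by changing each entry by at most $p^\ep$.

\subsection{Some general remarks}

\noindent 1. Some lower bound on $n$ is needed: for $n=1$ the box could be the set of squares. It also matters that the field is prime, since a matrix over a proper subfield is never primitive. We do not settle the question of \cite{GR} for one fixed $n$, such as $n=2$, and all $\ep>0$.

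\noindent 2. For entries in arbitrary sets, the earlier work known to us concerns mainly determinants and permanents; see \cite{AS,Ar,KPSV}.

\noindent 3. In the other regime, where $n\to\infty$, the factors of small degree of $f_A$ are studied in \cite{Eb,LMN,Sh}. Luh, Meehan and Nguyen \cite{LMN} conjecture that the link between the degrees of all the factors and the cycle lengths of a random permutation is universal. Theorem \ref{ell} is a large field counterpart of that conjecture.

\subsection{Ideas of the proofs and plan of the paper}
Completion by Gauss sums, the method of \cite{GR}, gives nothing for boxes this thin. In \S2 we use Weil's theorem to express characters through balanced functions and characters of the determinant.

In \S3 we prove Theorem \ref{res}. Redraw a few entries of $A$ to get a second matrix $\tilde A$. The $k\times k$ corners of the two resolvents together determine a larger corner. They also have a part in common, namely a corner for a smaller matrix together with two vectors. A sum-product estimate shows that these vectors are almost uniformly distributed. Submodularity of entropy, used as in the entropic Ruzsa calculus \cite{Ta}, now gives a recursion for the missing entropy, which we solve by a maximum principle.

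By Theorem \ref{res}, an event that is conjugation invariant and sufficiently rare for uniformly random matrices and vectors is also rare in a box. So Theorem \ref{bal} reduces to large deviation estimates for the uniform measure. These are proved in \S4, by high moments for one part of $F$ and by the circle method for the rest. The remaining statements are deduced in \S5 and \S6.

\section{Characters of $GL(n,\F_p)$ and progressions}

\subsection{Conventions}
We may assume that $p$ is large. Put $x=\lceil p^\ep\rceil$, so that $x\ll p^{1/2}$. By averaging over sub-boxes, we may assume that $|S_{ij}|=x$ for all $i,j$. Unless we say otherwise, $A$ is uniform in $\bS$. By the Schwartz--Zippel lemma, a non-zero polynomial of bounded degree in the entries vanishes at $A$ with probability $O(1/x)$.

We write $e_p(z)=e^{2\pi iz/p}$, $\widehat S(c)=\E_{s\in S}\,e_p(cs)$, and $|h|=p^{\deg h}$ for a polynomial $h$. Divisors of polynomials are monic. Reiner's formula \cite{Re} gives, for $e\le n$ and $h\in\cM_e$,
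\begin{equation}\label{reiner}
\#\{B\in M(e,\F_p):f_B=h\}\ll p^{e^2-e}.
\end{equation}

\subsection{Characters on regular semisimple classes}
A partition $n=\sum d_i$ gives a maximal torus $\prod_i\F_{p^{d_i}}^*$. Let $N_i$ be the norm from $\F_{p^{d_i}}$ to $\F_p$. For $\lambda=(\lambda_i)$ in the torus, put $f_\lambda=\prod_iN_i(t-\lambda_i)$. For a character $\theta=(\theta_i)$ of the torus, define the bounded function
\[
r_\theta(f)=\sum_{\lambda:\ f_\lambda=f}\theta(\lambda),\qquad f\in\cM_n.
\]
Let $\xi_\theta$ be the Deligne--Lusztig character attached to the torus and $\theta$. We use three standard facts \cite{DL,Gr,LS}.
\begin{enumerate}
\item[(C1)] If $A$ is regular semisimple, then $\xi_\theta(A)=r_\theta(f_A)$.
\item[(C2)] $\langle\xi_\theta,1\rangle$ is $1$ if $\theta$ is trivial, and $0$ otherwise.
\item[(C3)] Every irreducible character is a sum $\sum a_\theta\xi_\theta$, over various tori, with $\sum|a_\theta|=O(1)$.
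\end{enumerate}

\subsection{Means over progressions}
If $\theta_i=\chi\circ N_i$ for all $i$ and one character $\chi$ of $\F_p^*$, put $s_\theta(f)=\chi((-1)^nf(0))$, where $\chi(0)=0$. Thus $s_\theta(f_A)=\chi(\det A)$. For all other $\theta$ put $s_\theta=0$.

\begin{proposition}\label{weil}
The mean of $r_\theta-s_\theta$ over a reduced progression of codimension at most $Q$ is $O(1/p)$.
\end{proposition}

\begin{proof}
Let the progression be $g+h\cP_{n-k}$. If $t\nmid h$, it is a union of $p$ progressions of modulus $th$, all but one of which are reduced. So we may assume that $t\mid h$ and $k\le Q+1$. Then $s_\theta$ is constant on the progression.

Identify two monic polynomials prime to $h$ if they agree modulo $h$ and in the first $k-\deg h$ coefficients after the leading one. The classes form a group $\Gamma$ of order $p^k(1+O(1/p))$. Extend its characters $\psi$ by zero. The mean of $r_\theta$ is then
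\[
\frac{p^{k-n}}{|\Gamma|}\sum_\psi\overline{\psi(g)}\prod_i\sigma_i(\psi),\qquad
\sigma_i(\psi)=\sum_{\lambda\in\F_{p^{d_i}}^*}\theta_i(\lambda)\,\psi(N_i(t-\lambda)).
\]

Suppose that $\psi$ is non-trivial on the subgroup $f(0)=1$. This subgroup consists of the rational points of a connected commutative algebraic group, so the norm maps onto it are surjective by Lang's theorem. Hence $f\mapsto\theta_i(f(0))\psi(N_if)$ is a non-trivial character of the analogue of $\Gamma$ over $\F_{p^{d_i}}$. By Weil's theorem, its $L$-function is a polynomial of degree less than $k$ whose inverse roots have modulus at most $p^{d_i/2}$ (see \cite{Rh}). Thus $\sigma_i(\psi)\ll p^{d_i/2}$, and these $\psi$ contribute $O(p^{k-n/2})$ in total.

The other characters are $\psi(f)=\overline\chi(f(0))$. For these,
\[
\sigma_i(\psi)=\chi(-1)^{d_i}p^{d_i}\,\mathbf 1_{\theta_i=\chi\circ N_i}+O(1).
\]
For each $i$, at most one $\chi$ satisfies $\theta_i=\chi\circ N_i$. The $\chi$ that do so for no $i$ contribute $O(p^{1-n})$. Those that do so for some but not all $i$ contribute $O(1/p)$. One that does so for all $i$ contributes $s_\theta(g)+O(1/p)$.
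\end{proof}

\section{Entropy of the resolvent}

\subsection{Kernels of random matrices}
Our one input from additive combinatorics is a theorem of Petridis and Shparlinski \cite[Theorem 1.1]{PS}. For non-empty $X,Y,Z\subset\F_p^*$ it gives
\begin{equation}\label{tri}
\E_{a\in X,\,b\in Y,\,c\in Z}\;e_p(abc)\ll
\Bigl(\frac{p\,\min(|X|,|Y|,|Z|)^{1/2}}{|X||Y||Z|}\Bigr)^{1/4}.
\end{equation}
We combine it with the device, familiar from \cite{KKS}, of sorting the possible kernel vectors by their concentration.

\begin{lemma}\label{ker}
Let $T\le m\le n$, and let $S_{ij}\subset\F_p$ $(1\le i,j\le m)$ be any sets of size $x$. Let $B$ be the $(m-1)\times m$ matrix with independent entries uniform in $S_{ij}$, $i<m$. Then
\[
\E\sum_{u\ne0,\ Bu=0}\ \prod_{j=1}^m|\widehat{S_{mj}}(u_j)|\ll p^{-1}.
\]
\end{lemma}

\begin{proof}
Let $|S|=x$ and $y\ge1$, and let $w$ be a probability measure on $\F_p^*$ with atoms at most $1/y$. We claim that
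\begin{equation}\label{spec}
Z=\Bigl\{z\in\F_p^*:\sum_cw(c)|\widehat S(cz)|\ge x^{-1/32}\Bigr\}
\quad\text{has size }\ O\Bigl(\frac p{yx^{1/4}}\Bigr).
\end{equation}
By Cauchy--Schwarz, $\E_{z\in Z}\sum_cw(c)|\widehat S(cz)|^2\ge x^{-1/16}$. Expand the square, and write $w$ as an average of uniform measures on sets of size $\lfloor y\rfloor$. We obtain such a set $Y$ and a translate $S'$ of $S$ with $|\E_{z\in Z,c\in Y,s\in S'}\,e_p(zcs)|\ge x^{-1/16}$. Removing $s=0$ costs $O(1/x)$. So \eqref{tri} gives $x^{-1/4}\ll p/(y|Z|x^{1/2})$, which is the claim.

For $u\ne0$ put
\[
\kappa_i(u)=\frac1p\sum_{c\in\F_p}\prod_j|\widehat{S_{ij}}(cu_j)|,\qquad \kappa(u)=\max_{i<m}\kappa_i(u).
\]
Then $\PP(Bu=0)\le\kappa(u)^{m-1}$. Parseval's identity gives $\sum_c|\widehat S(c)|\le px^{-1/2}$, so $\kappa(u)\le x^{-1/2}$. It also shows that the $u$ with $\kappa(u)\le x^{1/4}/p$ contribute at most
\[
(x^{1/4}/p)^{m-1}(px^{-1/2})^m\le px^{-m/4}.
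\]

Now let $x^{1/4}/p\le\kappa_0\le x^{-1/2}$. We count the $u$ with $\kappa_i(u)\ge\kappa_0$ for a given $i$. The numbers $q_j=\sum_{c\ne0}\prod_{l\le j}|\widehat{S_{il}}(cu_l)|$ satisfy
\[
p>q_0\ge q_1\ge\dots\ge q_m\ge p\kappa_0/2\ge1.
\]
So $q_j<x^{-1/32}q_{j-1}$ for at most $32/\ep$ indices $j$. For any other $j$, apply \eqref{spec} with $y=p\kappa_0/2$ and $w(c)=q_{j-1}^{-1}\prod_{l<j}|\widehat{S_{il}}(cu_l)|$. It leaves $O(x^{-1/4}/\kappa_0)$ choices for $u_j$ once $u_1,\dots,u_{j-1}$ are known. Hence there are $O(p^{32/\ep}(x^{-1/4}/\kappa_0)^m)$ such vectors $u$.

The range $\kappa_0\le\kappa(u)\le2\kappa_0$ therefore contributes $O(p^{1+32/\ep}x^{-m/4})$. There are $O(\log p)$ such ranges, and $x^{m/4}\ge p^{250/\ep}$.
\end{proof}

\begin{corollary}\label{det}
For a non-trivial character $\chi$ of $\F_p^*$, we have $\E\,\chi(\det A)\ll p^{-1}$.
\end{corollary}

\begin{proof}
Let $B$ consist of the first $n-1$ rows of $A$. Then $\det A=\sum_ja_{nj}v_j$, where $v$ depends only on $B$ and $Bv=0$. If $v=0$, then $\chi(\det A)=0$. Otherwise, expanding $\chi$ in additive characters bounds the mean over the last row by $p^{-1/2}\sum_{c\ne0}\prod_j|\widehat{S_{nj}}(cv_j)|$. Now apply Lemma \ref{ker}.
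\end{proof}

\subsection{Generic matrices}
For $L\subset\{1,\dots,n\}$, let $A_L$ be the principal submatrix on $L$ and let $f_L$ be its characteristic polynomial. For $\emptyset\ne I\subset L$, let $G_{L,I}$ be the $I\times I$ block of $(t-A_L)^{-1}$. Thus $G_{L,\{i\}}=f_{L\setminus\{i\}}/f_L$.

Call $A$ \emph{generic} if $\gcd(f_L,f_{L\setminus\{i\}})=1$ for all $i\in L\subset\{1,\dots,n\}$. Each resultant involved is a non-zero polynomial in the entries, as one sees from a cyclic permutation matrix. So $A$ is generic with probability $1-O(1/x)$.

\begin{lemma}\label{cyc}
Let $A$ be generic and $i\in L$. For a column $u$ and a row $y$, put
\[
\alpha(u)=e_i^{\top}(t-A_L)^{-1}u,\qquad\beta(y)=y(t-A_L)^{-1}e_i.
\]
Then $e_i$ is a cyclic vector for $A_L$, and the linear maps $\alpha,\beta$ are injective. Moreover, $y(t-A_L)^{-1}u$ is determined by the three rational functions $G_{L,\{i\}}$, $\alpha(u)$ and $\beta(y)$.
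\end{lemma}

\begin{proof}
For any polynomial $P$, the matrix $(P(t)-P(A_L))(t-A_L)^{-1}$ is polynomial in $t$. So for $u=P(A_L)e_i$ we have, modulo $\F_p[t]$,
\[
\alpha(u)\equiv P\,G_{L,\{i\}},\qquad y(t-A_L)^{-1}u\equiv P\,\beta(y).
\]
Since $G_{L,\{i\}}$ has exact denominator $f_L$, the first congruence determines $P$ modulo $f_L$. Hence $e_i$ is cyclic and $\alpha$ is injective. The same holds for $\beta$ by transposition. The second congruence gives the last assertion, because its left side vanishes at infinity.
\end{proof}

Suppose that $L=L'\sqcup N$, and write $A_L=\left(\begin{smallmatrix}A'&B\\C&E\end{smallmatrix}\right)$ accordingly. For $I\subset L'$, let $e_I$ be the matrix with columns $e_i$, $i\in I$, and put
\[
\Gamma_I=\begin{pmatrix}\Gamma_{11}&\Gamma_{12}\\\Gamma_{21}&\Gamma_{22}\end{pmatrix}
=\begin{pmatrix}e_I^\top\\C\end{pmatrix}(t-A')^{-1}\begin{pmatrix}e_I&B\end{pmatrix}.
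\]
With $\Sigma=(t-E-\Gamma_{22})^{-1}$, the Schur complement formula reads
\begin{equation}\label{schur}
G_{L,I\cup N}=\begin{pmatrix}\Gamma_{11}+\Gamma_{12}\Sigma\Gamma_{21}&\Gamma_{12}\Sigma\\\Sigma\Gamma_{21}&\Sigma\end{pmatrix}.
\end{equation}
So $G_{L,I\cup N}$ and the pair $(\Gamma_I,E)$ determine each other.

\subsection{Inequalities for the missing entropy}
Let $\cE\subset\bS$ be a set of generic matrices with $\delta=|\cE|/|\bS|\ge x^{-1/2}$. In this subsection and the next, $A$ is uniform in $\cE$. Let $H$ denote Shannon entropy to the base $p$, and define
\[
D(m,k)=\max_{I\subset L,\ |I|=k,\ |L|=m}\bigl(2km-H(G_{L,I})\bigr)\le2km.
\]
Let $i\in I$ and $j\in L\setminus I$. By Lemma \ref{cyc}, $G_{L,I\cup\{j\}}$ is determined by $G_{L,I}$ and the entries at $(i,j)$ and $(j,i)$. Each of these has $p^m$ possible values once $f_L$ is known. Hence
\begin{equation}\label{mono}
D(m,k)\le D(m,k+1).
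\end{equation}

To \emph{redraw} a set of entries means to choose $\tilde A$ uniformly among the members of $\cE$ that agree with $A$ elsewhere. Then $\tilde A$ has the same law as $A$. Let $\PP_0$ be the law of the pair $(A,\tilde A)$ obtained when $\cE$ is replaced by $\bS$. The actual pair has density
\begin{equation}\label{dens}
\mathbf 1_\cE(A)\,\mathbf 1_\cE(\tilde A)/(\delta\pi)
\end{equation}
with respect to $\PP_0$. Here $\pi$ is the proportion of fillings of the redrawn entries that complete the other entries to a member of $\cE$.

As $A$ takes at most $p^{n^2}$ values, exceptional events of probability $o(1)$ affect the entropies below by $o(1)$ as $p\to\infty$.

\begin{lemma}\label{kill}
For $m\ge2$ we have $D(m,1)\le\frac12D(m,2)+2$.
\end{lemma}

\begin{proof}
Let $|L|=m$, let $i\ne j$ lie in $L$, and redraw $a_{jj}$. By \eqref{dens}, the difference $s=\tilde a_{jj}-a_{jj}$ vanishes with probability at most $1/(\delta x)=o(1)$.

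If $s\ne0$, then $s$, $G_{L,\{i\}}(A)$ and $G_{L,\{i\}}(\tilde A)$ determine $f_L$, $f_{L\setminus\{i\}}$, $f_{L\setminus\{j\}}$ and $f_{L\setminus\{i,j\}}$. By Jacobi's identity, the product of the two off-diagonal entries of $f_LG_{L,\{i,j\}}$ is
\[
f_{L\setminus\{i\}}f_{L\setminus\{j\}}-f_Lf_{L\setminus\{i,j\}}.
\]
This polynomial is non-zero by genericity, so it has $O(p)$ factorizations into two polynomials. Therefore $H(G_{L,\{i,j\}})\le2H(G_{L,\{i\}})+2+o(1)$.
\end{proof}

\begin{proposition}\label{rec}
If $k>T$ and $k+T-1\le m$, then
\[
D(m,k)\le\tfrac12D(m-T,k-T)+\tfrac12D(m,k+T-1)+5kT.
\]
\end{proposition}

\begin{proof}
Let $K\subset L$ with $|K|=k$ and $|L|=m$. Write $K=I\sqcup N$ with $|N|=T$. Choose $J\subset L\setminus K$ with $|J|=T-1$, and fix $i\in I$. We use the notation of \eqref{schur} with $L'=L\setminus N$, and we let $\alpha,\beta$ be the maps of Lemma \ref{cyc} for $A'$ and $i$.

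Redraw the entries in $(J\times N)\cup(N\times J)$, and let $\omega$ record their old and new values. Then $H(\omega)\le4T^2$. The matrices $B-\tilde B$ and $C-\tilde C$ depend only on $\omega$ and have rank less than $T$. Choose, as functions of $\omega$, a non-zero column $\lambda$ and a non-zero row $\mu$ with
\[
B\lambda=\tilde B\lambda,\qquad\mu C=\mu\tilde C.
\]
Call $\omega$ \emph{good} if both differences have rank $T-1$ and, for all $j\in L'\setminus J$,
\begin{equation}\label{good}
\sum_{c\ne0}\prod_{l\in N}|\widehat{S_{jl}}(c\lambda_l)|\le1,\qquad
\sum_{c\ne0}\prod_{l\in N}|\widehat{S_{lj}}(c\mu_l)|\le1.
\end{equation}

Under $\PP_0$, and given the new values, the differences of the redrawn entries are independent and uniform on sets of size $x$. A vector with such entries lies in a given subspace of codimension at least $2$ with probability at most $x^{-2}$. Together with Lemma \ref{ker}, this gives $\PP_0(\omega\text{ bad})\ll x^{-2}+p^{-1}\ll x^{-2}$. Under the actual law, the event $\pi<1/x$ has probability at most $1/(\delta x)$. Outside it, the density \eqref{dens} is at most $x^{3/2}$. So $\omega$ is good with probability $1-o(1)$.

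Put
\[
X=(G_{L,K}(A),\omega),\quad Y=(G_{L,K}(\tilde A),\omega),\quad
Z=\bigl(G_{L',I},\ \alpha(B\lambda),\ \beta(\mu C)\bigr).
\]
By \eqref{schur}, $Z$ is a function of $X$ and also a function of $Y$. Submodularity gives
\begin{equation}\label{sub}
2H(G_{L,K})+8T^2\ge H(X)+H(Y)\ge H(X,Y)+H(Z).
\end{equation}

\emph{The term $H(X,Y)$.} The pair $(X,Y)$ determines the values of $\alpha$ on the columns of $B$ and of $\tilde B$. For good $\omega$, the columns of $B-\tilde B$ span the coordinate space on $J$. So $(X,Y)$ determines $\alpha(e_j)$ for $j\in J$, and likewise $\beta(e_j^\top)$. By Lemma \ref{cyc} it determines $\Gamma_{I\cup J}$, and by \eqref{schur} it determines $G_{L,K\cup J}(A)$. Thus
\[
H(X,Y)\ge H(G_{L,K\cup J})-o(1).
\]

\emph{The term $H(Z)$.} Since $\alpha$ and $\beta$ are injective and depend only on $A'$,
\[
H(Z)\ge H(G_{L',I})+H(V\mid A',\omega),\qquad V=(B\lambda,\mu C).
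\]
Under $\PP_0$, given $A'$ and a good $\omega$, the $2(m-2T+1)$ coordinates of $V$ outside $J$ are independent. By \eqref{good}, each has atoms at most $2/p$. The density \eqref{dens} is always at most $p^{2T^2}$, so the actual law has relative entropy at most $2T^2$ with respect to $\PP_0$. The chain rule for relative entropy now gives
\[
H(V\mid A',\omega)\ge\E\bigl[-\log_p\PP_0(V\mid A',\omega)\bigr]-2T^2\ge2(m-2T+1)-2T^2-o(1).
\]

Inserting these bounds in \eqref{sub}, we get
\[
2H(G_{L,K})\ge H(G_{L,K\cup J})+H(G_{L',I})+2m-4T-10T^2.
\]
Hence $2D(m,k)\le D(m,k+T-1)+D(m-T,k-T)+2kT+8T^2+4T$, and the last three terms total at most $10kT$.
\end{proof}

\subsection{Proof of Theorem \ref{res}}
Put $\gamma=1/(10T^2)$ and
\[
\Theta(m,k)=20T(k+2T^2)^2+n^2\exp\Bigl(\gamma k-\frac\gamma{4T}\Bigl(m-\frac n2\Bigr)\Bigr).
\]
For $z\ge2T^2$ we have $\frac12(z-T)^2+\frac12(z+T-1)^2\le z^2-z/2$. Also
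\[
\tfrac12e^{-\gamma T+\gamma/4}+\tfrac12e^{\gamma(T-1)}\le e^{-3\gamma/8}\cosh(\gamma T)\le1.
\]
It follows that
\begin{equation}\label{super}
\tfrac12\Theta(m-T,k-T)+\tfrac12\Theta(m,k+T-1)\le\Theta(m,k)-10kT.
\end{equation}

Let $w(1)=0.6$, let $w(k)=0.9$ for $2\le k\le T+1$, and let $w(k)=1$ for larger $k$. We claim that $D(m,k)\le w(k)\Theta(m,k)$ for $1\le k\le m\le n$. Suppose instead that the largest value $\Lambda$ of $D/(w\Theta)$ exceeds $1$, and is attained at $(m,k)$. Since $D\le2km$, we must have $m>n/2$ and $k<n/4$. Write $\Theta=\Theta(m,k)$.
\begin{itemize}
\item If $k>T+1$, then Proposition \ref{rec} and \eqref{super} give $D(m,k)<\Lambda\Theta$.
\item If $2\le k\le T+1$, then $\Theta(m-T,1)$ and $\Theta(m,2T)$ are at most $1.1\,\Theta$. By \eqref{mono} and Proposition \ref{rec},
\[
D(m,k)\le D(m,T+1)\le0.88\,\Lambda\Theta+5T(T+1)<0.9\,\Lambda\Theta.
\]
\item If $k=1$, then Lemma \ref{kill} gives $D(m,1)\le0.5\,\Lambda\Theta+2<0.6\,\Lambda\Theta$.
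\end{itemize}
Each case contradicts the choice of $(m,k)$, and the claim follows.

For $m=n$ and $k\le n/(16T)$, the second term of $\Theta$ is at most $n^2e^{-n/(160T^3)}\le1$. Hence
\[
H(G_k(A))>2kn-21T(k+2T^2)^2,
\]
and $G_k$ cannot map $\cE$ into $\mathcal R$. So fewer than $x^{-1/2}|\bS|$ generic matrices in $\bS$ have $G_k(A)\in\mathcal R$. \qed

\subsection{Transfer from the uniform measure}
A \emph{$k$-triple} $(A,U,W)$ consists of matrices over $\F_p$ of sizes $n\times n$, $n\times k$ and $k\times n$. An element $g\in GL(n,\F_p)$ sends it to $(gAg^{-1},gU,Wg^{-1})$. The \emph{standard $k$-triple} of $A$ has $U=(e_1,\dots,e_k)$ and $W=U^\top$.

\begin{corollary}\label{trans}
Let $k\le2T^2$, and let $\mathcal B$ be an invariant set of density $O(p^{-400T^5})$ among all $k$-triples. Then the standard $k$-triple of a uniform $A\in\bS$ lies in $\mathcal B$ with probability $O(x^{-1/2})$.
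\end{corollary}

\begin{proof}
The matrix $W(t-A)^{-1}U$ is constant on orbits. If $A$ is generic, then $e_1$ is cyclic, so the standard triple has trivial stabilizer. Therefore $G_k$ takes at most $|\mathcal B|/|GL(n,\F_p)|\ll p^{2kn-400T^5}$ values on the generic matrices in question. Theorem \ref{res} applies, as $21T(k+2T^2)^2\le336T^5$.
\end{proof}

\section{Proof of the theorem on balanced functions}

Put $R=T^6$ and $M=T^2$. Then $Q=R^2$ and $\ep R\ge2000T^5$.

\subsection{A moment inequality}
The next lemma is a qualitative form of global hypercontractivity \cite{KLLM,KLM}. We include a proof.

\begin{lemma}\label{hyp}
Let $(Z_v)$ be a finite family of independent random variables, each taking finitely many values. Let $\psi$ be a sum of functions of at most $R$ of them. Suppose that $\E[|\psi|^2\mid Z_U]\le\sigma^2$ identically for every set $U$ of at most $R$ indices. Then $\E|\psi|^{2R}\ll\sigma^{2R}$, with a constant depending only on $R$.
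\end{lemma}

\begin{proof}
Take $\sigma=1$, and let $\psi=\sum_{|S|\le R}\psi_S$ be the Hoeffding decomposition. Thus $\psi_S$ depends only on $Z_S$ and has mean zero in each of these variables. The sum $\sum_{S\supset U}\psi_S$ is a signed sum of $2^{|U|}$ averages of $\psi$ over variables in $U$, and its terms are orthogonal given $Z_U$. Hence
\begin{equation}\label{infl}
\sum_{S\supset U}\E[|\psi_S|^2\mid Z_U]\le4^R.
\end{equation}

Expand $\E|\psi|^{2R}$ over tuples $(S_1,\dots,S_{2R})$. A tuple contributes nothing if some index lies in exactly one $S_i$. For $J\subset\{1,\dots,2R\}$ with $|J|\ge2$, let $V_J$ be the set of indices that lie in $S_i$ exactly for $i\in J$. Regard $(V_J,Z_{V_J})$ as one variable of integration, with counting measure on the set and probability measure on the values. Then
\[
\E|\psi|^{2R}\le\int\prod_iK_i^{1/2},
\]
where $K_i=|\psi_{S}|^2$ with $S=\bigcup_{J\ni i}V_J$ if this union is disjoint, and $K_i=0$ otherwise. By \eqref{infl}, each $K_i$ is bounded, and so is its integral over any subset of its variables.

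For functions with this property, we claim that $\int\prod K_i^{1/a}\ll1$ whenever each variable occurs in at least $a\ge1$ factors. Choose a variable that occurs in the fewest factors, say in $b\ge a$ of them. We have $K_i^{1/a}\ll K_i^{1/b}$. H\"older's inequality in the chosen variable replaces those $b$ functions by their integrals. Induction on the number of variables proves the claim, and the case $a=2$ proves the lemma.
\end{proof}

\subsection{The local part of $F$}
By a \emph{place} we mean $\infty$ or a monic irreducible $P$ of degree at most $R$. For a polynomial $f$, let $Z_P(f)$ be its class modulo $P^{\lfloor R/\deg P\rfloor}$, and let $Z_\infty(f)$ be the list of its coefficients of $t^{n-1},\dots,t^{n-R}$.

For a set $U$ of at most $n/R$ places, prescribing $Z_U$ defines a progression of codimension at most $R|U|$. So for $f$ uniform in $\cM_n$, any $n/R$ of the $Z_v$ are independent and uniform. Given a balanced function $F$, define
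\[
F_S=\sum_{V\subset S}(-1)^{|S\setminus V|}\,\E[F\mid Z_V],\qquad
F^\sharp=\sum_{|S|\le R}F_S,\qquad F^\flat=F-F^\sharp.
\]
Then $\E[F^\sharp\mid Z_U]=\E[F\mid Z_U]$ for $|U|\le R$. In particular,
\begin{equation}\label{flat}
F^\flat\text{ has mean zero on every progression of codimension at most }R.
\end{equation}

\begin{lemma}\label{mom}
For $f$ uniform in $\cM_n$ and $|U|\le R$, we have $\E[|F^\sharp|^2\mid Z_U]\ll1$. Moreover, $\E|F^\sharp|^{2R}\ll1$ and $\E|F^\flat|^{2R}\ll1$.
\end{lemma}

\begin{proof}
For $j\le R$, restrict $F$ to the set $Z_U=z$ and project it orthogonally onto the span of the functions of at most $j$ places outside $U$. Call the result $F^z_j$. It is a function of the $Z_v$ with $v\notin U$, of $L^2$-norm at most $1$. For $V\subset U$, the restriction of $\sum_{|S|\le R,\ S\cap U=V}F_S$ to $Z_U=z$ equals
\[
\sum_{V'\subset V}(-1)^{|V\setminus V'|}\ \E_{z':\,z'=z\text{ on }V'}\ F^{z'}_{R-|V|}.
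\]
Its norm is at most $2^{|V|}$. Summing over $V$ gives the first assertion.

Each term in the expansion of $|F^\sharp|^{2R}$ involves at most $2R^2\le n/R$ places. So we may treat all the $Z_v$ as independent and apply Lemma \ref{hyp}.
\end{proof}

\begin{lemma}\label{pencil}
For $f\in\cM_n$ and $g\in\cP_n$, put $\psi(f,g)=\E_{s\in S_{11}}F^\sharp(f-sg)$. Then
\[
\sum_{\gcd(f,g)=1}|\psi(f,g)|^{2R}\ll p^{2n}x^{-R}.
\]
\end{lemma}

\begin{proof}
We view $\psi$ as a function of the pairs $Y_v=(Z_v(f),Z_v(g))$. Consider first the model in which the $Y_v$ are independent, $Y_\infty$ is uniform, and $Y_P$ is uniform among the pairs not both divisible by $P$.

Fix $Y_U$, where $|U|\le R$, and let $s\ne s'$. Let $z,z'$ be the values of $Z_U$ at $f-sg$ and $f-s'g$. Outside $U$, the data of $f-sg$ and $f-s'g$ are independent uniform variables, conditioned on an event of probability $\prod_{P\notin U}(1-|P|^{-2})=1-O(1/p)$. By Cauchy--Schwarz and Lemma \ref{mom}, removing this conditioning costs $O(p^{-1/2})$. Hence
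\[
\E\bigl[F^\sharp(f-sg)\overline{F^\sharp(f-s'g)}\mid Y_U\bigr]
=\E[F\mid Z_U=z]\ \overline{\E[F\mid Z_U=z']}+O(p^{-1/2}).
\]
For $s=s'$ the left side is $O(1)$. For all but at most $R$ values of $s$, the progression $Z_U=z$ is reduced, and its codimension is at most $Q$. As $F$ is balanced, averaging over $s,s'$ gives
\[
\E[|\psi|^2\mid Y_U]\ll x^{-1}+p^{-1/2}\ll x^{-1}.
\]
By Lemma \ref{hyp}, $\E|\psi|^{2R}\ll x^{-R}$ in the model.

It remains to compare the model with coprime pairs of polynomials. The function $|\psi|^{2R}$ is a sum of $O(p^{2R^3})$ bounded functions, each depending on at most $2R^2$ places. Prescribing admissible values of $Y_v$ at these places puts $f$ and $g$ in cosets of some $h\cP_{n-k}$, with $k\le2R^3$.

Let $\gcd(d,h)=1$. The number of pairs in these cosets with $d\mid f$ and $d\mid g$ is $p^{2(n-k)}|d|^{-2}$ if $\deg d\le n-k$, and is at most $1$ otherwise. By M\"obius inversion, the number of coprime pairs is
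\[
p^{2(n-k)}\prod_{P\nmid h}(1-|P|^{-2})+O(p^n),
\]
where $P$ now runs over all monic irreducibles. The main term does not depend on the prescribed values. So the sum in the lemma is at most $p^{2n}$ times the expectation in the model, plus $O(p^{n+6R^3})$. This suffices, since $n\ge TR^3$.
\end{proof}

\subsection{The remaining part of $F$}
Put $\Phi(A)=F^\flat(f_A)$. In this subsection all matrices, columns $u$ and rows $y$ are independent and uniformly distributed over $\F_p$.

\begin{proposition}\label{four}
We have
\[
\E\ \Phi(A)\,\overline{\Phi(A+u_1y_1)}\;\overline{\Phi(A+u_2y_2)}\,\Phi(A+u_1y_1+u_2y_2)\ll p^{-R/2}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to a quadric.}
Let $g_0,g_1,g_2,g_3$ be the four characteristic polynomials, in order. Let $G$ be the $2\times2$ matrix with entries $y_i(t-A)^{-1}u_j=m_{ij}/g_0$. Then $g_1=g_0-m_{11}$, $g_2=g_0-m_{22}$ and $g_3=g_0\det(1-G)$. So $(g_0,\dots,g_3,m_{12},m_{21})$ is a point of
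\[
\mathcal Q=\{(g_0,g_1,g_2,g_3,a,b)\in\cM_n^4\times\cP_n^2:\ g_0g_3+ab=g_1g_2\}.
\]

We count the preimages of a point of $\mathcal Q$, using the realization theory of linear systems \cite{Ka}. The point determines $G$. If $h$ is the gcd of its six coordinates, then the least common denominator of all minors of $G$ is $g_0/h$. Put $\Lambda=\{z\in\F_p[t]^2:Gz\in\F_p[t]^2\}$. By the Smith--McMillan form, $t$ acts on $\F_p[t]^2/\Lambda$ with characteristic polynomial $g_0/h$.

For a preimage, let $V$ be the $A$-invariant subspace generated by $u_1,u_2$. Let $h_1$, of degree $e$, be the characteristic polynomial of $A$ on $\F_p^n/V$. Writing $\gamma_j=|GL(j,\F_p)|$, we have the following choices.
\begin{itemize}
\item There are $\gamma_n/(\gamma_{n-e}\gamma_ep^{e(n-e)})$ subspaces $V$.
\item The data $(A|_V,u_1,u_2)$ amount to a submodule $\Lambda'\subset\F_p[t]^2$ and one of the $\gamma_{n-e}$ linear isomorphisms $\F_p[t]^2/\Lambda'\to V$. The restrictions $y_i|_V$ are prescribed by $G$, and they exist exactly when $\Lambda'\subset\Lambda$. The characteristic polynomial of $\Lambda/\Lambda'$ must be $h/h_1$. As $\Lambda$ is free of rank two, the Hermite normal form shows that there are $\sum_{h_2\mid h/h_1}|h_2|$ such $\Lambda'$.
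\item There are $p^{e(n-e)+2e}\,\#\{B\in M(e,\F_p):f_B=h_1\}$ extensions of $A,y_1,y_2$ to $\F_p^n$.
\end{itemize}
Thus the number of preimages is $\gamma_n\sum_{d\mid h}c(d)$, where, by \eqref{reiner},
\[
c(d)=\sum_{h_1h_2=d}|h_1|^2|h_2|\,\frac{\#\{B:f_B=h_1\}}{\gamma_{\deg h_1}}\ll|d|.
\]
Let $N_d$ be the sum of $F^\flat(g_0)F^\flat(g_3)\overline{F^\flat(g_1)F^\flat(g_2)}$ over the points of $\mathcal Q$ divisible by $d$. The expectation in the proposition is then
\begin{equation}\label{Nd}
\ll p^{-4n}\sum_d|d|\,|N_d|.
\end{equation}

\emph{Step 2: the circle method.}
Let $\deg d=e$ and $m=n-e$. For a linear functional $\ell$ on $\cP_{2m+1}$, let $\nu=\nu(\ell)$ be the rank of the form $(a,b)\mapsto\ell(ab)$ on $\cP_m$. By orthogonality,
\[
N_d=\E_\ell\ p^{2m-\nu(\ell)}|S_d(\ell)|^2,\qquad
S_d(\ell)=\sum_{f,f'\in\cM_m}F^\flat(df)F^\flat(df')\,e_p(\ell(ff')).
\]

We claim that $S_d(\ell)=0$ if $e+2\nu+1\le R$. The radical of the form has codimension $\nu$. So it contains a monic $z$ with $\deg z\le\nu$, and a non-zero $z'$ with $\deg z'\ge m-1-\nu$. Any $b\in\cP_{2m-2\nu-1}$ can be written as $z'b'+b''$ with $b'\in\cP_{m-\nu}$ and $b''\in\cP_m$. Then
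\[
\ell(zb)=\ell(z'\cdot zb')+\ell(zb'')=0.
\]
So for fixed $f'$, the function $f\mapsto\ell(ff')$ is constant on the cosets of $z\cP_{m-2\nu-1}$. Multiplied by $d$, these cosets become progressions of codimension $e+2\nu+1$. The claim follows from \eqref{flat}.

Hence only $\nu\ge(R-e)/2$ contributes. A polynomial of degree at most $2n$ has $O(1)$ divisors, so
\[
\E_\ell|S_d(\ell)|^2\ll\Bigl(\sum_{f\in\cM_m}|F^\flat(df)|^2\Bigr)^2,\qquad
\sum_{\deg d=e}\ \sum_{f\in\cM_m}|F^\flat(df)|^2\ll p^n.
\]
The terms of \eqref{Nd} with $\deg d=e$ therefore total
\[
\ll p^{-4n}\cdot p^e\cdot p^{2(n-e)-(R-e)/2}\cdot p^{2n}\le p^{-R/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{rare}
Let $\mathcal Y$ be a set of $x^{M^2}$ matrices of size $M\times M$. For an $M$-triple put
\[
\Psi(A,U,W)=\E_{X\in\mathcal Y}\,\Phi(A+UXW).
\]
Regard a $2M$-triple as an $M$-triple $(A,U,W)$ together with $M$ pairs $(u_j,y_j)$. Let $\mathcal B_{\mathcal Y}$ be the set of those such that, for every $j$, some $s\in\F_p^*$ satisfies $|\Psi(A+su_jy_j,U,W)|>1/p$. Then $\mathcal B_{\mathcal Y}$ is invariant and has density $O(p^{-500T^5})$.
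\end{lemma}

\begin{proof}
Invariance holds because $\Phi$ is a class function. Define an operator on functions of $A$ by $\cL K(A)=\E_{u,y}K(A+uy)$. Its eigenvalue on $A\mapsto e_p(\operatorname{Tr}YA)$ is $p^{-\operatorname{rank}Y}$, so $0\le\cL\le1$. Expanding the square, write
\[
\E_{u,y}|\Psi(A+uy,U,W)|^2=x^{-M^2}V_1+V_2,
\]
where the first term comes from the pairs $X=X'$. By Jensen's inequality, \eqref{reiner} and Lemma \ref{mom}, we have $\E V_1^R\ll1$.

For $X\ne X'$, put $K(A)=\Phi(A+UXW)\overline{\Phi(A+UX'W)}$. Also put $\Phi_{uy}(A)=\Phi(A+uy)\overline{\Phi(A)}$. If $X-X'$ has rank $r\ge1$, then $U(X-X')W$ is distributed as a sum of $r$ independent matrices $u'y'$. Therefore
\[
\E_{U,W}\|\cL K\|_2^2\le\E_{U,W}\langle\cL K,K\rangle
=\E_{u,y}\langle\cL^r\Phi_{uy},\Phi_{uy}\rangle
\le\E_{u,y}\langle\cL\Phi_{uy},\Phi_{uy}\rangle.
\]
The last quantity is the one in Proposition \ref{four}. Hence $\E|V_2|^2\ll p^{-R/2}$.

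It follows that $V_1\le p$ and $|V_2|\le x^{-M^2}$ outside a set of $M$-triples of density $O(p^{-R}+p^{2M^2-R/2})$. For each remaining $M$-triple, Chebyshev's inequality and a union bound over $s$ show that a pair $(u_j,y_j)$ meets the condition with probability at most $2p^4x^{-M^2}$. The $M$ pairs are independent, and $M^3=R$. So the density of $\mathcal B_{\mathcal Y}$ is
\[
\ll p^{2M^2-R/2}+p^{4M-\ep R}\ll p^{-500T^5}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{bal}}
Let $A$ again be uniform in $\bS$. Put $\cX=\prod_{i,j\le M}S_{ij}$. For $X\in\cX$, let $A[X]$ be $A$ with its upper left $M\times M$ block replaced by $X$. Let $\mathcal G$ be the event that
\[
|F^\sharp(f_{A[X]})|\le x^{1/6}\quad\text{for all }X\in\cX.
\]
This event does not depend on that block.

Consider the $M$-triples with $|F^\sharp(f_{A+UXW})|>x^{1/6}$ for some $X\in M(M,\F_p)$. By Lemma \ref{mom} and \eqref{reiner}, they have density $O(p^{M^2}x^{-R/3})$. Since $x^{R/3}\ge p^{600T^5}$, Corollary \ref{trans} gives $\PP(\mathcal G)=1-O(x^{-1/2})$. Hence
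\begin{equation}\label{split}
\E F(f_A)=\E\,\mathbf 1_{\mathcal G}F^\sharp(f_A)+\E\,\mathbf 1_{\mathcal G}F^\flat(f_A)+O(x^{-1/2}).
\end{equation}

\emph{The first term.} Write $f_A=f-a_{11}g$, where $f$ and $g$ do not depend on $a_{11}$. The term equals $\E\,\mathbf 1_{\mathcal G}\psi(f,g)$, and $|\psi|\le x^{1/6}$ on $\mathcal G$. If $A$ is generic, then $\gcd(f,g)=1$. If also $|\psi(f,g)|>x^{-1/3}$, then Lemma \ref{pencil} confines $G_1(A)=g/(f-a_{11}g)$ to a set of size $O(p^{2n+1}x^{-R/3})$. By Theorem \ref{res}, this has probability $O(x^{-1/2})$. So the first term is $O(x^{-1/3})$.

\emph{The second term.} It equals $\E\,\mathbf 1_{\mathcal G}\Psi_0(A)$, where $\Psi_0(A)=\E_{X\in\cX}\Phi(A[X])$ is $O(x^{1/6})$ on $\mathcal G$. Let
\[
\mathcal D=\{A\in\bS:|\Psi_0(A)|>1/p\}.
\]
Call $A\in\mathcal D$ \emph{isolated} if, for some $j$ with $M<j\le2M$, no other member of $\mathcal D$ differs from $A$ only in the entry $(j,j)$. There are at most $M|\bS|/x$ isolated matrices.

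Suppose that $A\in\mathcal D$ is not isolated, and let $X_0$ be its upper left block. Changing the entry $(j,j)$ adds a multiple of $e_je_j^\top$. So the standard $2M$-triple of $A$ lies in $\mathcal B_{\cX-X_0}$. By Lemma \ref{rare}, the union of these sets over all $X_0$ has density $O(p^{M^2-500T^5})$. Corollary \ref{trans} now gives $\PP(\mathcal D)\ll x^{-1/2}$.

Thus the second term is also $O(x^{-1/3})$, and \eqref{split} proves the theorem. \qed

\section{Character sums and elliptic elements: Proof of Theorems \ref{main} and \ref{ell}}

By Proposition \ref{weil}, a fixed positive multiple of $r_\theta-s_\theta$ is balanced. If $\theta$ is non-trivial, then $\E\,s_\theta(f_A)\ll1/p$ by Corollary \ref{det}. If $\theta$ is trivial, this expectation is $\PP(\det A\ne0)=1-O(1/x)$. So Theorem \ref{bal} gives
\begin{equation}\label{torus}
\E\,r_\theta(f_A)=\mathbf 1_{\theta=1}+O(x^{-1/3}).
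\end{equation}
The matrix $A$ is regular semisimple with probability $1-O(1/x)$. By (C1)--(C3) and \eqref{torus}, the sum in Theorem \ref{main} is $|\bS|\bigl(\langle\chi_\rho,1\rangle+O(x^{-1/3})\bigr)$. This proves Theorem \ref{main}.

For Theorem \ref{ell}, take the torus with $m_j$ factors $\F_{p^j}^*$ and the trivial character $\theta$. For regular semisimple $A$, the value $r_\theta(f_A)$ is $\prod_jj^{m_j}m_j!$ if $f_A$ has the required factorization type, and is $0$ otherwise. So the theorem follows from \eqref{torus}. \qed

\begin{proof}[Proof of Corollary \ref{coef}]
Let $h$ be monic with $\deg h\le k\le Q$. For $c\in\cP_{n-k}$, the coefficients of $hc$ in degrees $\deg h,\dots,\deg h+n-k-1$ depend unitriangularly on those of $c$. So the coefficients of $t^Q,\dots,t^{n-Q-1}$ are jointly uniform on every progression of codimension at most $Q$. Hence the indicator function of any condition on them, minus its density, is balanced. Apply Theorem \ref{bal}.
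\end{proof}

\section{Frequency of primitive elements: Proof of Theorem \ref{prim}}

A matrix $A$ is primitive exactly when $f_A$ is the minimal polynomial of a generator of $\F_{p^n}^*$, and such a polynomial arises from $n$ generators. Vinogradov's formula for the indicator function of the generators of a cyclic group gives, for the torus $\F_{p^n}^*$,
\[
\mathbf 1_{A\text{ primitive}}=\frac1n\sum_{d\mid p^n-1}\frac{\mu(d)}d\sum_{\theta^d=1}r_\theta(f_A).
\]
Here $\mu$ is the M\"obius function. Take expectations and apply \eqref{torus}. The main term is
\[
\frac1n\sum_{d\mid p^n-1}\frac{\mu(d)}d=\frac{\phi(p^n-1)}{n(p^n-1)}.
\]
Each $d$ contributes an error $O(x^{-1/3})$, and $p^n-1$ has $O(p^{\ep/12})$ divisors. \qed

\begin{thebibliography}{KLLM}

\bibitem[AS]{AS} O. Ahmadi and I. E. Shparlinski, \emph{Distribution of matrices with restricted entries over finite fields}, Indag. Math. \textbf{18} (2007), 327--337.

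\bibitem[Ar]{Ar} L. M. Arutyunyan, \emph{On growth of the number of determinants with restricted entries}, arXiv:1802.02111.

\bibitem[Bu]{Bu} D. A. Burgess, \emph{On character sums and primitive roots}, Proc. London Math. Soc. (3) \textbf{12} (1962), 179--192.

\bibitem[DL]{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. \textbf{103} (1976), 103--161.

\bibitem[Eb]{Eb} S. Eberhard, \emph{The characteristic polynomial of a random matrix}, arXiv:2008.01223.

\bibitem[FS]{FS} \'E. Fouvry and I. E. Shparlinski, \emph{On character sums with determinants}, Sci. China Math. \textbf{66} (2023).

\bibitem[FSX]{FSX} \'E. Fouvry, I. E. Shparlinski and P. Xi, \emph{Tridimensional character sums with polynomial arguments and applications}, arXiv:2610.01524.

\bibitem[GR]{GR} S. Ganguly and C. S. Rajan, \emph{Singular Gauss sums, Polya-Vinogradov inequality for $GL(2)$ and growth of primitive elements}, arXiv:1912.01310.

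\bibitem[Gr]{Gr} J. A. Green, \emph{The characters of the finite general linear groups}, Trans. Amer. Math. Soc. \textbf{80} (1955), 402--447.

\bibitem[KKS]{KKS} J. Kahn, J. Koml\'os and E. Szemer\'edi, \emph{On the probability that a random $\pm1$-matrix is singular}, J. Amer. Math. Soc. \textbf{8} (1995), 223--240.

\bibitem[Ka]{Ka} T. Kailath, \emph{Linear Systems}, Prentice-Hall, 1980.

\bibitem[KLLM]{KLLM} P. Keevash, N. Lifshitz, E. Long and D. Minzer, \emph{Hypercontractivity for global functions and sharp thresholds}, arXiv:1906.05568.

\bibitem[KLM]{KLM} N. Keller, N. Lifshitz and O. Marcus, \emph{Sharp hypercontractivity for global functions}, arXiv:2307.01356.

\bibitem[KPSV]{KPSV} D. Koh, T. Pham, C.-Y. Shen and L. A. Vinh, \emph{On the determinants and permanents of matrices with restricted entries over prime fields}, Pacific J. Math. \textbf{300} (2019), 405--417.

\bibitem[LMN]{LMN} K. Luh, S. Meehan and H. H. Nguyen, \emph{Some new results in random matrices over finite fields}, arXiv:1907.02575.

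\bibitem[LS]{LS} G. Lusztig and B. Srinivasan, \emph{The characters of the finite unitary groups}, J. Algebra \textbf{49} (1977), 167--171.

\bibitem[PS]{PS} G. Petridis and I. E. Shparlinski, \emph{Bounds of trilinear and quadrilinear exponential sums}, J. Anal. Math. \textbf{138} (2019), 613--641.

\bibitem[Re]{Re} I. Reiner, \emph{On the number of matrices with given characteristic polynomial}, Illinois J. Math. \textbf{5} (1961), 324--329.

\bibitem[Rh]{Rh} G. Rhin, \emph{R\'epartition modulo $1$ dans un corps de s\'eries formelles sur un corps fini}, Dissertationes Math. \textbf{95} (1972).

\bibitem[Sh]{Sh} J. Shen, \emph{Sharp threshold for universality of rational canonical forms over a finite field}, arXiv:2609.01413.

\bibitem[Ta]{Ta} T. Tao, \emph{Sumset and inverse sumset theory for Shannon entropy}, Combin. Probab. Comput. \textbf{19} (2010), 603--639.

\end{thebibliography}

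\end{document}
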